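\documentclass[runningheads,11pt,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{The Strong Price of Anarchy of Undirected Network Design Is $\Theta(\sqrt{\log n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Strong Price of Anarchy of Undirected Network Design}
\institute{}
\maketitle

\begin{abstract}
In the network design game with fair cost sharing, each of $n$ selfish agents buys a set of edges that connects her two terminals, and the cost of every edge is split among its buyers. Nash equilibria can be $n$ times as expensive as the social optimum. If coalitions may deviate, this ratio drops to $\Oh(\log n)$, which is tight on directed graphs. For undirected graphs, Albers (SODA 2008) proved a lower bound of $\Omega(\sqrt{\log n})$, leaving a quadratic gap.

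We close this gap by showing that the strong price of anarchy on undirected graphs is $\Theta(\sqrt{\log n})$ for arbitrary terminal pairs. For weighted agents of total weight $W$, we obtain the tight bound $\Theta(\sqrt{\log W})$. Our proof resembles a coalition argument from bilateral network creation, in which agents from different classes finance a backbone together. It uses the original definition of the game, where a strategy need not be a simple path.
\end{abstract}

\section{Introduction}
Communication and transport networks are often paid for by their users. Each user wants a cheap connection for herself, and a link becomes cheaper for her when others use it too. The standard model of this situation is the \emph{network design game with fair cost sharing} by Anshelevich, Dasgupta, Kleinberg, Tardos, Wexler, and Roughgarden~\cite{ADKTWR}.

Without cooperation, the outcome can be very poor. All $n$ agents may be stuck on a link of cost $n$, because none of them gains by moving alone to a parallel link of cost $1$. A joint move resolves this. Hence, it is natural to consider \emph{strong equilibria}~\cite{Aumann}, which are stable against all coalitions. Their worst-case inefficiency is called the \emph{strong price of anarchy}~\cite{AFM}.

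On directed graphs, the strong price of anarchy is known to be $\Theta(\log n)$~\cite{Albers,EFM}. The matching example needs one-way edges that keep agents from using each other's connections. On undirected graphs, Albers~\cite{Albers} showed that it lies between $\Omega(\sqrt{\log n})$ and $\Oh(\log n)$. To our knowledge, neither bound has been improved asymptotically since. How much does cooperation achieve if links can be used in both directions?

In this paper, we show that the lower bound gives the correct answer.

\subsection{Model and Notation}
An instance consists of an undirected graph $G=(V,E)$ with edge costs $c(e)\ge 0$ and of $n$ agents. Agent $i$ has \emph{terminals} $s_i,t_i$ in the same component of $G$ and a \emph{weight} $w_i\ge1$. Let $W=\sum_i w_i$. The game is \emph{unweighted} if all weights are $1$. We write $c(A)=\sum_{e\in A}c(e)$, and $\log$ is the logarithm to base $2$.

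As in the original definition~\cite{ADKTWR}, a \emph{strategy} of agent $i$ is any edge set $S_i\subseteq E$ that connects $s_i$ and $t_i$. Given a profile $\bS=(S_1,\dots,S_n)$, the \emph{load} $\ell_{\bS}(e)$ is the total weight of the agents who buy $e$. The \emph{rate} of agent $i$ is
\[
u_i(\bS)=\sum_{e\in S_i}\frac{c(e)}{\ell_{\bS}(e)},
\]
and her \emph{cost} is $w_iu_i(\bS)$. These costs sum to the \emph{social cost} $cost(\bS)=c(\bigcup_iS_i)$, whose minimum over all profiles is denoted by $OPT$.

Let $\alpha\ge1$. A profile is an \emph{$\alpha$-strong equilibrium} if no nonempty coalition has a joint strategy change after which every member pays less than $1/\alpha$ times her previous cost. We call such a change an \emph{improving move}. For $\alpha=1$, we speak of a \emph{strong equilibrium}. The \emph{strong price of anarchy (SPoA)} is the supremum of $cost(\bS)/OPT$ over all strong equilibria of all instances with $n$ agents or, in the weighted case, with total weight at most $W$.

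Many papers only allow simple paths as strategies. This makes no difference for a single deviating agent, but a member of a coalition may profit from supporting an edge that only her partners need. Our upper bound uses such moves, and we do not claim it for the variant restricted to simple paths. The lower bound holds in both variants.

\subsection{Related Work}
Anshelevich et al.~\cite{ADKTWR} showed that the best Nash equilibrium of an unweighted game costs at most $H_n=\sum_{k\le n}1/k$ times the optimum. For undirected graphs with a common sink, Li~\cite{Li} improved this to $\Oh(\log n/\log\log n)$. Very recently, Mamageishvili~\cite{Mamageishvili} proved $\Oh((\log\log n)^2)$ for arbitrary terminal pairs. He reroutes agents along walks that alternate between an optimal forest and the complete paths of other agents, and our routes have this form as well. These results concern the best equilibrium and only need a move to lower a potential function. In our setting, every single member of the coalition has to gain.

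The strong price of anarchy was introduced by Andelman, Feldman, and Mansour~\cite{AFM}. For fair cost sharing, the upper bound $H_n$ is due to Epstein, Feldman, and Mansour~\cite{EFM} and to Albers~\cite{Albers}. It holds for arbitrary strategy sets, and Bachrach, Syrgkanis, Tardos, and Vojnovi\'c~\cite{BSTV} recast it as a smoothness argument. For weighted games, which were also studied by Chen and Roughgarden~\cite{CR}, Albers proved an upper bound of $1+\ln W$. Her lower bounds for undirected graphs are $\Omega(\sqrt{\log n})$ and $\Omega(\sqrt{\log W})$. Strong equilibria need not exist~\cite{Albers,EFM}, which motivates their approximate version.

A related coalition argument appears in the work of Gawendowicz, Lenzner, and Weyand~\cite{GLW} on a different model, bilateral network creation with metric edge lengths. To bound the cost of strong equilibria, they partition the agents by length scale. Nearby agents build a backbone, agents at medium distance attach to it, and the new edges are spread so that every participant can afford her part. Far agents are few and are handled by counting. Balancing these contributions gives a square root. Like theirs, our coalition spreads the cost of new edges over its members, although we use none of their lemmas.

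Some of our tools come from the online Steiner forest problem. Awerbuch, Azar, and Bartal~\cite{AAB} analyzed the greedy algorithm by a girth argument, and Berman and Coulston~\cite{BC} connect terminals via well-separated centers on all scales. Following Bamas, Drygala, and Maggiori~\cite{BDM}, the ratio of the greedy algorithm for $k$ pairs was recently shown to be $\Theta(\log k\log\log k)$ by Gholami, Hajiaghayi, Hajiaghayi, and Jabbarzade~\cite{GHHJ}. We need an estimate for pairs that arrive in few batches, without the factor $\log\log k$. It uses a potential that telescopes over the scales, an idea familiar from light spanners~\cite{CW}.

\subsection{Our Contribution}
We determine the asymptotic SPoA on undirected graphs for unweighted and for weighted agents. See Table~\ref{tab:results} for an overview.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{8pt}
\renewcommand{\arraystretch}{1.3}
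\begin{tabular}{llll}
\toprule
Agents & Known lower bound & Known upper bound & New upper bound\\
\midrule
unweighted & $\Omega(\sqrt{\log n})$ \cite{Albers} & $H_n$ \cite{Albers,EFM} & $\Oh(\sqrt{\log n})$ [Thm.\,\ref{thm:upper}]\\
weighted & $\Omega(\sqrt{\log W})$ \cite{Albers} & $1+\ln W$ \cite{Albers} & $\Oh(\sqrt{\log W})$ [Thm.\,\ref{thm:upper}]\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds on the strong price of anarchy on undirected graphs.}
\label{tab:results}
\end{table}

Our main result, Theorem~\ref{thm:upper}, also covers $\alpha$-strong equilibria with $\alpha\le\log^2(2W)$, at the expense of a factor $\alpha$.

The square root arises as follows. Consider connections of length about $2^{-\sigma}OPT$. They are so short that agents whose rates differ by a factor of $2^{\sigma/4}$ can finance them together. Thus, on this scale, the agents form only $\Oh((\log W)/\sigma)$ batches, and no batch needs more than one copy of the optimum. This handles the scales with $\sigma\ge\sqrt{\log W}$. On coarser scales, a batch can mostly reuse the connections of much cheaper batches. We show that each of these scales contributes only $\Oh(OPT)$ on average.

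\section{Preliminaries}
We begin with a standard fact about graphs without short cycles. Loops and pairs of parallel edges count as cycles of length $1$ and $2$.

\begin{lemma}\label{lem:girth}
Consider a multigraph on $N$ nodes and an integer $h\ge1$.
\begin{enumerate}
\item[(1)] If it has more than $2N$ edges, it has a nonempty subgraph of minimum degree at least $3$.
\item[(2)] If it has no cycle of length at most $2h$, then distinct non-backtracking walks of length $h$ from the same node have distinct ends. If moreover $N\le2^h$, it has at most $2N$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), repeatedly delete nodes of degree at most $2$. For (2), two such walks with the same end contain a cycle of length at most $2h$. A subgraph as in (1) would contain more than $2^h$ such walks from one node. \qed
\end{proof}

The next lemma plays the role of the balanced assignment of new edges in~\cite{GLW}. It allows a group to pay for a network roughly in proportion to the current costs of its members. Fix a profile $\bS$, abbreviate $u_i=u_i(\bS)$, and let $\mu(X)=\sum_{i\in X}w_iu_i$ be the total cost of a set $X$ of agents.

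\begin{lemma}\label{lem:share}
Let $X$ be a nonempty set of agents whose rates are positive and differ by a factor of at most $q$. For $i\in X$, let $A_i\subseteq E$, and let
\[
b\ge\max\Big\{c\Big(\bigcup_{i\in X}A_i\Big),\ q\cdot\max_{i\in X}c(A_i)\Big\}.
\]
Then there are sets $A_i'\supseteq A_i$ such that every profile $\bS'$ with $A_i'\subseteq S_i'$ for all $i\in X$ satisfies
\[
\sum_{e\in A_i'}\frac{c(e)}{\ell_{\bS'}(e)}\le\frac{12\,b}{\mu(X)}\,u_i\qquad\text{for all }i\in X.
\]
\end{lemma}
\begin{proof}
We ignore edges of cost $0$. Let $\mu=\mu(X)$, let $u^*$ be the largest rate in $X$, and let $\omega=\mu/(4u^*)$. Every agent of weight at least $\omega$ forms a \emph{team} by herself. Sort the other agents by non-increasing rate. Cut this list into consecutive teams $R_1,\dots,R_m$ of weight in $[\omega,2\omega)$ and a remainder $R_{m+1}$ of weight less than $\omega$, which is not a team. The \emph{capacity} $\kappa(R)$ of a team $R$ is its weight $w(R)$ times its smallest rate.

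The capacity of a single agent equals her cost. Furthermore, $\mu(R_1)\le2\omega u^*=\mu/2$, and the sorting gives $\mu(R_{a+1})\le2\kappa(R_a)$ for $1\le a\le m$. Hence, the capacities of all teams sum to at least $\mu/4$.

Give team $R$ the quota $4b\kappa(R)/\mu$. The quotas sum to at least $b$, and every edge of $\bigcup_iA_i$ costs at most $b/q$. So we can greedily hand out all these edges such that no team exceeds its quota by more than $b/q$. Let $A_i'$ consist of $A_i$ and the edges of the team of $i$, if she has one.

The edges of team $R$ have load at least $w(R)\ge\omega$ in $\bS'$. Therefore, for $i\in R$, the sum in question is at most
\[
\frac{4b\kappa(R)}{\mu\,w(R)}+\frac{2b}{q\omega}\le\frac{4b}{\mu}u_i+\frac{8b}{\mu}\cdot\frac{u^*}{q}\le\frac{12b}{\mu}u_i.
\]
For an agent without a team, the second term alone is an upper bound. \qed
\end{proof}

\section{Packings in Growing Graphs}
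In this section, we bound how often a growing graph can receive long edges at well-separated places. This will later count the connections that a batch cannot take over from cheaper batches. All graphs in this section are unweighted and connected, and they have the same $N$ nodes.

Let $H\subseteq H'$ and $r\ge1$. An \emph{$r$-packing} for $(H,H')$ is a node set $X$ such that
\begin{itemize}
\item[$\bullet$] distinct nodes of $X$ have distance more than $r$ in $H$, and
\item[$\bullet$] every $x\in X$ has a neighbor $\bar x$ in $H'$ with $d_H(x,\bar x)>r$.
\end{itemize}
We fix one such \emph{partner} $\bar x$ for every $x\in X$. Let $p(H,H',r)$ be the largest size of an $r$-packing. A packing is \emph{clean} if $d_H(x,\bar y)>r/2$ for all $x,y\in X$.

\begin{lemma}\label{lem:clean}
Every $r$-packing $X$ contains a clean $r$-packing of size at least $|X|/3$.
\end{lemma}
\begin{proof}
Draw an arc from $y$ to $x$ if $d_H(x,\bar y)\le r/2$. There are no loops, and every node has at most one outgoing arc. Such a graph is $3$-colorable, and we take a largest color class. \qed
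\end{proof}

We first show that $2^g$ consecutive rounds of new edges can be merged into one, if we shrink the radius by a factor of $\Oh(g)$.

\begin{lemma}\label{lem:merge}
Let $a,g\ge1$ be integers and let $H_0\subseteq\dots\subseteq H_\beta$ with $\beta\le2^g$. Then
\[
\sum_{j=1}^{\beta}p(H_{j-1},H_j,16ga)\le9\,p(H_0,H_\beta,a).
\]
\end{lemma}
\begin{proof}
Let $r=16ga$. For every $j$, Lemma~\ref{lem:clean} gives a clean $r$-packing $X_j$ for $(H_{j-1},H_j)$ with at least a third of the maximum size. We call the pairs $(x,\bar x)$ with $x\in X_j$ the \emph{requests of round $j$}. Among the ends of all requests, choose a maximal set $Y$ with pairwise distances more than $a$ in $H_0$. It is an $a$-packing for $(H_0,H_\beta)$. So it suffices to show that there are at most $3|Y|$ requests.

Map every end $v$ to a node $y(v)\in Y$ with $d_{H_0}(v,y(v))\le a$. This turns the requests into the edges of a multigraph $M$ on $Y$. An edge from a round before $j$ joins nodes at distance at most $2a+1\le3a$ in $H_{j-1}$. For every request $(x,\bar x)$ of round $j$, this implies:
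\begin{quote}
$(*)$ If $y$ is reachable from $y(x)$ by at most $2g$ edges of earlier rounds, then no end of a request of round $j$, other than $x$ itself, is mapped to $y$.
\end{quote}
Indeed, such an end would be within distance $2a+6ga\le r/2$ of $x$ in $H_{j-1}$, but $X_j$ is a clean $r$-packing.

It follows that $M$ has no cycle of length at most $2g$. Otherwise, take a request $(x,\bar x)$ of the latest round on the cycle, and follow the cycle from $y(x)$, away from this edge. We meet another end of a request of that round, at the latest $\bar x$. The first such meeting contradicts $(*)$.

Call a request $(x,\bar x)$ of round $j$ \emph{crowded} if at least $2^g$ nodes of $Y$ are within distance $r/2$ of $x$ in $H_{j-1}$. Within one round, these balls are disjoint. Hence, there are at most $\beta|Y|/2^g\le|Y|$ crowded requests.

Suppose that more than $2|Y|$ requests are not crowded. By Lemma~\ref{lem:girth}, some of them form a subgraph of minimum degree at least $3$. Let $(x,\bar x)$ be a request of the latest round $j$ in this subgraph. The subgraph has at least $2^g$ non-backtracking walks of length $g$ that start in $y(x)$ with a different edge. They never return to $y(x)$, so by $(*)$ they only use edges of earlier rounds. Their ends are distinct and lie within distance $a+3ga\le r/2$ of $x$ in $H_{j-1}$. Thus, $(x,\bar x)$ is crowded, a contradiction. \qed
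\end{proof}

Next, we charge a single round to a potential. For an integer $\delta\ge1$, let $\varphi(H,\delta)$ be the least number of edges of a connected subgraph $F$ of $H$ such that every node is within distance $\delta$ of $F$ in $H$. We have $0\le\varphi\le N$, and $\varphi$ does not increase if we add edges to $H$ or increase $\delta$.

\begin{lemma}\label{lem:drop}
For $H\subseteq H'$ and every integer $\delta\ge1$, we have
\[
\delta\cdot\big(p(H,H',32\delta)-1\big)\le2\big(\varphi(H,\delta)-\varphi(H',16\delta)\big).
\]
\end{lemma}
\begin{proof}
We shorten an optimal subgraph at its leaves and then cut the cycles that are closed by the new edges.

Let $F$ be a tree attaining $\varphi(H,\delta)$, rooted arbitrarily. Let $F^\circ$ be the subtree formed by the root and all nodes that have a descendant $\delta$ levels below them. Let $l$ be the number of non-root leaves of $F^\circ$. Below each of them we have removed at least $\delta$ edges, so $F^\circ$ has at most $\varphi(H,\delta)-l\delta$ edges. Every node $v$ of $H$ is within distance $2\delta$ of some node $v^\circ$ of $F^\circ$. Call a node of $F^\circ$ \emph{special} if its degree in $F^\circ$ is not $2$. There are at most $2l+1$ special nodes.

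Take a $32\delta$-packing of maximum size $p$ and discard all members that have a special node within distance $10\delta$ in $H$. Each special node removes at most one member. By Lemma~\ref{lem:clean}, the rest contains a clean packing $X$ with
\[
p-1\le2l+3|X|.
\]
For each $x\in X$, two paths of length $8\delta$ leave $x^\circ$ in $F^\circ$. We call them the \emph{arms} of $x$. They stay within distance $10\delta$ of $x$, so all their nodes have degree $2$ in $F^\circ$. Arms of different members of $X$ are disjoint. Moreover, no arm contains a node $\bar y^\circ$ with $y\in X$, because $d_H(x,\bar y^\circ)>14\delta$.

Delete the edges and inner nodes of all arms. This splits $F^\circ$ into $2|X|+1$ components, among them the singletons $\{x^\circ\}$ for $x\in X$. For every $x\in X$, add a walk in $H'$ from $x^\circ$ via $x$ and $\bar x$ to $\bar x^\circ$ with at most $4\delta+1\le5\delta$ edges. It joins $\{x^\circ\}$ to a component that is not one of these singletons. So at most $|X|+1$ components remain, and restoring at most $|X|$ of the $2|X|$ arms makes the subgraph connected.

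Every node is within distance $10\delta$ of the resulting subgraph. Hence,
\[
\varphi(H',16\delta)\le\varphi(H,\delta)-l\delta-(8-5)\delta|X|\le\varphi(H,\delta)-\delta(p-1)/2,
\]
as claimed. \qed
\end{proof}

Combining the last two lemmas yields a bound for many rounds and many scales at once.

\begin{theorem}\label{thm:packing}
Let $H_0\subseteq\dots\subseteq H_B$ and let $g,\sigma\ge1$ be integers. Then
\[
\sum_{j=1}^{B}\sum_{m=0}^{\sigma-1}2^m\,p(H_{j-1},H_j,512g2^m)\le81N\big(\sigma+\lceil B/2^g\rceil\big).
\]
\end{theorem}
\begin{proof}
Cut the sequence into $B'=\lceil B/2^g\rceil$ blocks of at most $2^g$ rounds. Let $J_0\subseteq\dots\subseteq J_{B'}$ be the graphs at the block boundaries. By Lemma~\ref{lem:merge} with $a=32\cdot2^m$, the left-hand side is at most
\[
9\sum_{b=1}^{B'}\sum_{m=0}^{\sigma-1}2^m\,p(J_{b-1},J_b,32\cdot2^m).
\]
Let $\Delta(b,m)=\varphi(J_{b-1},2^m)-\varphi(J_b,2^{m+4})\ge0$. By Lemma~\ref{lem:drop}, each summand is at most $2^m+2\Delta(b,m)$. It vanishes unless $32\cdot2^m<N$, so the terms $2^m$ contribute at most $N$ per block.

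The values $\Delta$ telescope along each diagonal $(b,m),(b+1,m+4),\dots$ to at most $N$. Every maximal diagonal starts with $b=1$ or with $m<4$, so there are at most $\sigma+4B'$ of them. In total, we obtain at most $9N(B'+2\sigma+8B')\le81N(\sigma+B')$. \qed
\end{proof}

\section{The Strong Price of Anarchy on Undirected Graphs}
We start with the lower bound, which is due to Albers~\cite{Albers}. We include a short proof so that tightness can be checked for exactly our definitions. It combines her idea of levels with rapidly decreasing populations with nested intervals in the style of Imase and Waxman~\cite{IW}.

\begin{theorem}[Albers]\label{thm:lower}
The SPoA of unweighted games on undirected graphs is in $\Omega(\sqrt{\log n})$.
\end{theorem}
\begin{proof}
For an integer $B\ge1$, let $N=2^{B+1}$, $C=BN$, and $M=3NC^2$. Take a path on the nodes $0,\dots,N$ whose edges cost $2B$ each. For $1\le j\le B$, let $h_j=2^{B-j}$ and $m_j=2^{j-1}$. For $0\le a<m_j$, add a \emph{chord of level $j$} between $(4a+1)h_j$ and $(4a+3)h_j$, of cost $x_j=2(B+j-1)h_j$. Its ends are the terminals of $n_j=M^{B-j}$ agents of level $j$, who buy only this chord.

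We have $BN/2\le m_jx_j\le C$ and $OPT\le2BN$, so the social cost ratio is at least $B/4$. There are $2^{\Oh(B^2)}$ agents, and we can pad the instance with agents of cost $0$. It remains to show that there is no improving move.

Suppose there is one. Call an agent of level $j$ \emph{tame} if afterwards she buys her own chord and otherwise only chords of level at most $j$. Agents outside the coalition are tame.

First assume that all agents are tame, and let $j$ be the highest level in the coalition. The chords of level $j$ are then paid for entirely by the agents of level $j$. But each of these agents pays at most $x_j/n_j$, and one of them pays less, which is impossible.

So let $j$ be the lowest level with an agent who is not tame. Let $Y$ be the set of chords of level $j$ that are abandoned by at least one of their agents. Let $F$ be the set of path edges and chords of level above $j$ that are bought by agents of level $j$. Let $E^*$ consist of $F$ and the chords of level $j$ outside $Y$. We claim that
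\[
c(E^*)\ge m_jx_j+1.
\]
If $Y=\emptyset$, this holds since $F\ne\emptyset$. Otherwise, let $v$ be an end of a chord in $Y$. An agent who abandons this chord has to leave the interval $(v-h_j,v+h_j)$, in which no other chord of level at most $j$ ends. Path edges and higher chords with an end in this interval stay within its closure and cost at least $B+j$ per unit of span. Hence, $F$ has cost at least $(B+j)h_j$ there. The $2|Y|$ open intervals are disjoint, so $c(F)\ge|Y|(x_j+2)$, and the claim follows.

Now consider the agents of level $j$ who are in the coalition or whose chord is not in $Y$. Each of them pays at most $x_j/n_j$, so together they pay at most $m_jx_j$. Every edge of $E^*$ is bought by one of them and thus has load at least $n_j/x_j\ge n_j/C$. Its only other buyers are agents of higher levels, of whom there are at most $Nn_j/M$. Therefore, the considered agents pay at least
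\[
\Big(1-\frac{NC}{M}\Big)c(E^*)\ge\Big(1-\frac1{3C}\Big)(m_jx_j+1)>m_jx_j,
\]
a contradiction. \qed
\end{proof}

We now turn to the upper bound. For the rest of this section, fix an $\alpha$-strong equilibrium $\bS$ with $1\le\alpha\le\log^2(2W)$ and an optimal forest $T$. If $c(T)=0$, then every agent has cost $0$. So we scale the costs such that $c(T)=1$. Since every agent can move to her path in $T$, we have $u_i\le w_iu_i\le\alpha$. Let
\[
L=\log(2\alpha W),
\]
so that $L\ge1$, $\alpha\le L^2$, and $L\in\Oh(\log(2W))$.

The agents with $u_i<1/W$ pay at most $1$ in total. For every other agent, let $\lambda_i=\log(Wu_i)\in[0,L)$. We partition these agents into at most $5L$ \emph{classes} according to $\lfloor4\lambda_i\rfloor$. The next lemma lets us focus on agents whose strategies stay cheap when other classes move away.

\begin{lemma}\label{lem:robust}
There is a set $U$ of agents with rates at least $1/W$ such that $cost(\bS)\le2\mu(U)+2$ and the following holds. If $i\in U$ and no agent of her class changes her strategy, then the new rate of $i$ is at most $10Lu_i$.
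\end{lemma}
\begin{proof}
Let $\hat u_i$ be the rate of $i$ when only her own class is counted in the loads, and let $U=\{i\mid u_i\ge1/W,\ \hat u_i\le10Lu_i\}$. Over one class, the values $w_i\hat u_i$ sum to the cost of the edges bought by this class, which is at most $cost(\bS)$. So the agents that belong to a class but not to $U$ pay at most $5L\cdot cost(\bS)/(10L)$ in total. Hence, $cost(\bS)\le\mu(U)+cost(\bS)/2+1$. \qed
\end{proof}

Let $\rho$ be the power of two with $\sqrt L\le\rho<2\sqrt L$, and let $\Sigma=\{1,2,4,\dots,2\rho\}$. For $\sigma\in\Sigma$ and $0\le j<B_\sigma=\lceil4L/\sigma\rceil$, define the \emph{batch}
\[
U_{\sigma,j}=\{i\in U\mid\lfloor4\lambda_i/\sigma\rfloor=j\}.
\]
The rates in $U_{\sigma,j}$ differ by a factor of at most $2^{\sigma/4}$. The batches for $\sigma=1$ are the classes restricted to $U$, and each batch for $2\sigma$ is the union of at most two batches for $\sigma$. We also set
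\[
g_\sigma=\lceil\log(2+L/\sigma^2)\rceil\qquad\text{and}\qquad\varepsilon=\frac{1}{4000L^3}.
\]

A \emph{link} between nodes $x$ and $y$ is a pair $(A,P)$ with $A\subseteq T$ and $P\subseteq U$ such that $x$ and $y$ are connected by $A$ together with the virtual edges $\{s_a,t_a\}$ for $a\in P$. Its \emph{length} is $c(A)$ and its \emph{toll} is $\sum_{a\in P}u_a$. Links are concatenated by taking unions, under which length and toll are subadditive. Two nodes are \emph{$k$-close for agent $i$} if they have a link of length at most $2^{-k}$ and toll at most $\varepsilon2^{-k}u_i$.

Theorem~\ref{thm:packing} now shows that, on average, a batch needs only few access points on each scale.

\begin{lemma}\label{lem:hubs}
Let $\sigma\in\Sigma$ with $\sigma\le\rho$. There are node sets $Z_{k,j}$ for $\sigma\le k<2\sigma$ and $0\le j<B_\sigma$ with the following properties.
\begin{enumerate}
\item[(1)] For $i\in U_{\sigma,j}$, either $s_i$ and $t_i$ are $k$-close for $i$, or each of them is $k$-close for $i$ to a node of $Z_{k,j}$.
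\item[(2)] $|Z_{k,j}|\le12\cdot2^k$.
\item[(3)] $\sum_{k=\sigma}^{2\sigma-1}\sum_j2^{-k}|Z_{k,j}|\in\Oh(\sigma g_\sigma^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g=g_\sigma$ and set
\[
\eta=\frac{4^{-\sigma}}{512g},\qquad r_k=512g\,2^{2\sigma-1-k}=\frac{2^{-k}}{2\eta},\qquad D=13+\Big\lceil\frac4\sigma\log\frac{256g}{\varepsilon}\Big\rceil.
\]
Since $\log L\le g+2\log\sigma$, we have $D\in\Oh(g)$.

If the terminals of an agent lie in a component of $T$ of cost at most $\eta$, then they are $k$-close. Let $Q$ be any other component. Fix a closed walk that traverses every edge of $Q$ twice. A node that is first visited after a distance of $x$ is put into \emph{cell} $\lfloor x/\eta\rfloor$. Including the empty ones, there are $N_Q=\lfloor2c(Q)/\eta\rfloor+1\le3c(Q)/\eta$ cells. Thus, $\sum_QN_Q\le3/\eta$.

For an integer $j$, let $H_j$ be the following unweighted graph on the cells of $Q$. Consecutive cells are adjacent. In addition, for every agent of $U_{\sigma,0}\cup\dots\cup U_{\sigma,j}$ with terminals in different cells of $Q$, these two cells are adjacent. For $j<0$, the graph $H_j$ is just a path.

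We claim that two nodes whose cells have distance at most $r_k$ in $H_{j-D}$ are $k$-close for every $i\in U_{\sigma,j}$. Consider a shortest path between the cells, and split it at the edges that stem from agents. A run of $m\ge0$ edges between consecutive cells can be replaced by a walk in $T$ of cost at most $(m+1)\eta$. This gives a link $(A,P)$ of length at most $(r_k+1)\eta\le2^{-k}$ with $|P|\le r_k\le256g2^\sigma$. Every agent in $P$ has rate at most $2^{-(D-1)\sigma/4}u_i$. By the choice of $D$, the toll is at most
\[
256g2^{\sigma}\cdot2^{-3\sigma}\frac{\varepsilon}{256g}\,u_i\le\varepsilon2^{-k}u_i,
\]
which proves the claim.

Consider the agents of $U_{\sigma,j}$ in $Q$ whose two cells have distance more than $r_k$ in $H_{j-D}$. Choose a maximal set of their terminals whose cells have pairwise distances more than $r_k$ in $H_{j-D}$. Let $Z_{k,j}$ be the union of these sets over all $Q$. Then (1) follows from the claim.

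If the set chosen in $Q$ is nonempty, then $N_Q>r_k$, so its size is at most $N_Q/r_k+1\le2N_Q/r_k$. Summing over $Q$ gives (2).

For (3), note that the cells chosen in $Q$ form an $r_k$-packing for $(H_{j-D},H_j)$. For every $Q$ and every residue of $j$ modulo $D$, apply Theorem~\ref{thm:packing} to the corresponding subsequence of the graphs $H_j$, with $m=2\sigma-1-k$. Each subsequence has at most $B_\sigma\le4\sigma2^g$ rounds. Since $2^{-k}=1024g\eta2^m$, the sum in (3) is at most
\[
1024g\eta\cdot D\cdot\sum_Q81N_Q\cdot5\sigma\in\Oh(\sigma g^2),
\]
as required. \qed
\end{proof}

We connect these access points to obtain a route for every agent. To keep the union of the routes cheap, we use the greedy spanner of Alth\"ofer, Das, Dobkin, Joseph, and Soares~\cite{ADDJS}.

\begin{lemma}\label{lem:routes}
Every $i\in U$ has a link $(\bigcup_{\sigma\in\Sigma}A_{i,\sigma},P_i)$ between $s_i$ and $t_i$ such that
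\begin{enumerate}
\item[(1)] its toll is at most $u_i/(20L^3)$,
\item[(2)] $c(A_{i,\sigma})\in\Oh(\sigma2^{-\sigma})$ for all $\sigma\in\Sigma$, and
\item[(3)] the sets $E_{\sigma,j}=\bigcup_{i\in U_{\sigma,j}}A_{i,\sigma}$ satisfy $\sum_jc(E_{\sigma,j})\in\Oh(\sigma g_\sigma^2)$ for all $\sigma\in\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=2\rho-1$. Every $k\in\{1,\dots,K\}$ lies in $[\sigma,2\sigma)$ for exactly one $\sigma\in\Sigma$, and this $\sigma$ is at most $\rho$. Let $k_i\in\{0,\dots,K\}$ be the largest value such that $s_i$ and $t_i$ are $k_i$-close for $i$. It exists because their path in $T$ makes them $0$-close.

If $k_i=K$, agent $i$ uses the corresponding link, and we call its edge set $A_{i,2\rho}$. Otherwise, for $k_i<k\le K$, Lemma~\ref{lem:hubs} provides nodes $x_k$ and $y_k$ that are $k$-close to $s_i$ and $t_i$, respectively. Agent $i$ then follows the sequence
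\[
s_i,\ x_K,\ x_{K-1},\ \dots,\ x_{k_i+1},\ y_{k_i+1},\ \dots,\ y_{K-1},\ y_K,\ t_i.
\]
The first and the last pair are $K$-close, and the edges of their links form $A_{i,2\rho}$. In both cases, $c(A_{i,2\rho})\le2\cdot2^{-K}$. Since $E_{2\rho,j}\subseteq T$, we also have $\sum_jc(E_{2\rho,j})\le B_{2\rho}\le2\rho$. This proves (2) and (3) for $\sigma=2\rho$.

We call the other consecutive pairs \emph{steps}. The \emph{scale} of a step is the larger of its two indices, so an agent has at most two steps of each scale. By concatenating at most three links through $s_i$ or $t_i$, a step of scale $k$ gets a link of length at most $4\cdot2^{-k}$ and toll at most $4\varepsilon2^{-k}u_i$.

Fix $\sigma\le\rho$, a scale $k\in[\sigma,2\sigma)$, and a batch $U_{\sigma,j}$. The steps of scale $k$ of this batch have their ends in a set $V_{k,j}$. It consists of $Z_{k,j}$ and, if $k\ge2$, of the at most two sets $Z_{k-1,j'}$ whose batches are contained in $U_{\sigma,j}$. By Lemma~\ref{lem:hubs}(2), we have $|V_{k,j}|\le2^{k+5}$.

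Process these steps by non-decreasing rate of their agents. \emph{Keep} a step unless its ends are already joined by a path of at most $2k+10$ kept steps. By Lemma~\ref{lem:girth} with $h=k+5$, we keep at most $2|V_{k,j}|$ steps. Each step of agent $i$ is now replaced by the links of at most $2k+10\le12k$ kept steps, all of which belong to agents of rate at most $u_i$. Let $A_{i,\sigma}$ collect the edges of these links over all $k\in[\sigma,2\sigma)$, and let $P_i$ collect the agents of all links that $i$ uses.

Then $c(A_{i,\sigma})\le\sum_{k\ge\sigma}96k2^{-k}\in\Oh(\sigma2^{-\sigma})$, which is (2). The total toll is at most
\[
\varepsilon u_i\Big(2\cdot2^{-K}+\sum_{k\ge1}96k2^{-k}\Big)\le200\,\varepsilon u_i=\frac{u_i}{20L^3},
\]
which is (1). Finally,
\[
\sum_jc(E_{\sigma,j})\le\sum_{k=\sigma}^{2\sigma-1}\sum_j8\cdot2^{-k}|V_{k,j}|.
\]
For fixed $k$, every set $Z_{k-1,j'}$ is used for only one $j$. So (3) follows from Lemma~\ref{lem:hubs}(3) for $\sigma$ and, if $\sigma\ge2$, for $\sigma/2$, where $g_{\sigma/2}\le g_\sigma+2$. \qed
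\end{proof}

We are ready for our main result. We remove batches that cannot afford their networks and show that the remaining agents, if there were any, would have an improving move. Repeated removal also underlies the $H_n$ bound~\cite{Albers,EFM}, where it is applied to single agents.

\begin{theorem}\label{thm:upper}
For $1\le\alpha\le\log^2(2W)$, every $\alpha$-strong equilibrium $\bS$ on an undirected graph satisfies
\[
cost(\bS)\in\Oh\big(\alpha\sqrt{\log(2W)}\big)\cdot OPT.
\]
\end{theorem}
\begin{proof}
Take the links of Lemma~\ref{lem:routes} and define
\[
b_{\sigma,j}=\max\Big\{c(E_{\sigma,j}),\ 2^{\sigma/4}\max_{i\in U_{\sigma,j}}c(A_{i,\sigma})\Big\},\qquad
b_\sigma=1+\sum_jb_{\sigma,j},\qquad
\Lambda=\sum_{\sigma\in\Sigma}\sqrt{b_\sigma},
\]
where $b_{\sigma,j}=0$ for an empty batch.

\paragraph{Bounding $\Lambda$.}
If $\sigma\le\log L$, then $b_{\sigma,j}\le L^{1/4}c(E_{\sigma,j})$, and so $b_\sigma\in\Oh(L^{1/4}\log^3(2L))$. If $\sigma>\log L$, then the second terms of the maxima sum to $\Oh(B_\sigma\sigma2^{-3\sigma/4})\subseteq\Oh(L^{1/4})$. In both cases, $b_\sigma\in\Oh(\sigma g_\sigma^2+L^{1/3})$. For $\sigma=2\rho/2^m$, we have $g_\sigma\le2m+2$. Since $|\Sigma|\in\Oh(\log(2L))$, it follows that
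\[
\Lambda\in\Oh\Big(\sqrt\rho\sum_{m\ge0}(m+1)2^{-m/2}+L^{1/6}\log(2L)\Big)=\Oh(L^{1/4}).
\]

\paragraph{Choosing the coalition.}
Start with $\Gamma=U$. As long as some batch satisfies
\[
0<\mu(\Gamma\cap U_{\sigma,j})\le24\alpha\Lambda\,\frac{b_{\sigma,j}}{\sqrt{b_\sigma}},
\]
remove all its agents from $\Gamma$. Every batch is removed at most once, so the total cost of the removed agents is at most $24\alpha\Lambda\sum_\sigma\sqrt{b_\sigma}=24\alpha\Lambda^2$. If $\Gamma$ ends up empty, then Lemma~\ref{lem:robust} yields
\[
cost(\bS)\le48\alpha\Lambda^2+2\in\Oh(\alpha\sqrt L),
\]
and we are done. So assume that $\Gamma\ne\emptyset$.

\paragraph{The improving move.}
Apply Lemma~\ref{lem:share} to every nonempty set $\Gamma\cap U_{\sigma,j}$, with the edge sets $A_{i,\sigma}$, with $q=2^{\sigma/4}$, and with $b=b_{\sigma,j}$. This gives sets $A'_{i,\sigma}\supseteq A_{i,\sigma}$. Let $S_i'=S_i$ for $i\notin\Gamma$. For $i\in\Gamma$, in order of non-decreasing rate, let
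\[
S_i'=\bigcup_{\sigma\in\Sigma}A'_{i,\sigma}\ \cup\ \bigcup_{a\in P_i}S_a'.
\]
This is well defined because all agents in $P_i$ have a smaller rate than $i$. It is a strategy of $i$ because each $S_a'$ connects $s_a$ and $t_a$.

We show in the same order that $u_i(\bS')<u_i/\alpha$ for all $i\in\Gamma$. No batch containing $i$ satisfies the removal condition. Hence, by Lemma~\ref{lem:share}, the sets $A'_{i,\sigma}$ contribute less than
\[
\sum_{\sigma\in\Sigma}\frac{12\sqrt{b_\sigma}}{24\alpha\Lambda}\,u_i=\frac{u_i}{2\alpha}
\]
to her new rate.

Now let $a\in P_i$. If $a\in\Gamma$, then $u_a(\bS')\le u_a$ by induction. If $a\notin\Gamma$, then $a$ was removed with a batch that contains all agents of $U$ in her class. So nobody in her class deviates, and $u_a(\bS')\le10Lu_a$ by Lemma~\ref{lem:robust}. Thus, by Lemma~\ref{lem:routes}(1), the sets $S_a'$ contribute at most
\[
10L\sum_{a\in P_i}u_a\le\frac{u_i}{2L^2}\le\frac{u_i}{2\alpha}.
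\]
Together, this gives $u_i(\bS')<u_i/\alpha$. So $\Gamma$ has an improving move, which contradicts the choice of $\bS$. \qed
\end{proof}

For $\alpha=1$, this matches Theorem~\ref{thm:lower}, since unweighted games are weighted games with $W=n$.

\begin{corollary}
On undirected graphs, the SPoA is in $\Theta(\sqrt{\log n})$ for unweighted games and in $\Theta(\sqrt{\log W})$ for weighted games.
\end{corollary}

\section{Conclusion and Outlook}
We have determined the strong price of anarchy of fair cost sharing on undirected graphs up to a constant factor, for arbitrary terminal pairs and arbitrary weights. In particular, cooperation is asymptotically more effective on undirected graphs than on directed graphs, although the price of anarchy without cooperation is $n$ in both settings.

Our improving move lets agents with high costs support edges that they do not need. It remains open whether the same bound holds if deviating agents are restricted to simple paths, where such support has to be given through detours. Two further questions are how large the coalitions must be to guarantee $\Oh(\sqrt{\log n})$, and what happens if an agent has to connect many terminals.

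\end{document}
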